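\documentclass{article}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cl}{\mathcal{C}}
\newcommand{\con}{\leftrightarrow}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Local behaviour of the radius of critical percolation clusters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $R$ be the radius of the cluster of the origin in critical Bernoulli
percolation. Scaling theory predicts a power law for $P(R=n)$, whereas the
known results concern the tail $\pi(n)=P(R\ge n)$. We show that in dimensions
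$d=2$, $d=3$ and $d\ge 11$ the probability $P(R=n)$ is of order $\pi(n)/n$, and
is asymptotically constant on intervals of length $o(n)$. It is asymptotic to
$5\pi(n)/(48n)$ on the triangular lattice, and to a constant multiple of
$n^{-3}$ when $d\ge 11$.
\end{abstract}

\section{Introduction}

Consider Bernoulli percolation on a $d$-dimensional lattice at its critical
point. Let $R$ be the radius, in the supremum norm, of the open cluster of the
origin, and let $\pi(n)=P(R\ge n)$ be the one-arm probability. A basic
prediction of scaling theory is that
\begin{equation}
P(R=n)=n^{-1-1/\rho+o(1)}\quad\text{as }n\to\infty, \label{conj}
\end{equation}
and this is how the exponent $\rho$ is defined in \cite[Section 9.1]{G},
\cite{GM} and \cite[Table 2.1]{G14}. The rigorous results, however, are about
$\pi(n)$, and three of them are relevant here. For site percolation on the
triangular lattice, Lawler, Schramm and Werner \cite{LSW} found the exponent
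$5/48$, and by \cite{GPS} and \cite[Theorem 2.1]{Ca} we have, for each $t>0$,
\begin{equation}
\pi(tn)/\pi(n)\to t^{-5/48}\quad\text{as }n\to\infty. \label{tail2}
\end{equation}
For bond percolation on $\Z^3$, Feng \cite{F} has recently proved polynomial
decay, and Guo, Li and Zeng \cite{GLZ} have shown that for some
$0<\kappa\le a<1$
\begin{equation}
c(r/n)^{a}\le \pi(n)/\pi(r)\le C(r/n)^{\kappa},\qquad 1\le r\le n. \label{tail3}
\end{equation}
For $d\ge 11$, Kozma and Nachmias \cite{KN} showed that $\pi(n)$ is of order
$n^{-2}$, and the work of Cabezas, Croydon, Fribergh and Kawamoto \cite{CCFK}
gives a constant $\theta\in(0,\infty)$ such that
\begin{equation}
\pi(n)\sim\theta n^{-2}\quad\text{as }n\to\infty. \label{tailh}
\end{equation}
(Blanc-Renaudie and Hutchcroft \cite{BH} obtained one-arm asymptotics
independently for sufficiently large $d$.)

None of these statements determines the order of $P(R=n)$, because this
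sequence is not known to be monotone. For example, (\ref{tailh}) is compatible
with $P(R=n)$ being of order $n^{-5/2}$ along one subsequence and $n^{-10}$
along another. In this paper we prove local versions of all three. In
particular (\ref{conj}) holds on the triangular lattice and for $d\ge11$, in
the sharper form of an asymptotic equivalence, and on $\Z^2$ and $\Z^3$ it is
equivalent to the corresponding statement about $\pi(n)$.

In the plane, the order of magnitude of $P(R=n)$ is within reach of standard
arm estimates, as presented in \cite{N}, and may be regarded as folklore. We
have not found any of the other statements in the literature.

Our method is to move the starting point rather than the boundary. We show that
the probability that the cluster of $x$ just reaches the boundary of a box of
radius $n$ hardly changes when $x$ moves by $o(n)$. We may therefore average
over $x$, and this adds an independent smooth variable to each extreme
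coordinate of the cluster. In low dimensions the continuity in $x$ comes from a
decomposition at the extreme point of the cluster, together with a contraction
argument of the kind introduced by Kesten \cite{K} and extended by Basu and
Sapozhnikov \cite{BS}. In high dimensions a box is crossed by many clusters and
this approach is not available. There we prove an approximate mean value
property, using the construction of the incipient infinite cluster by
Chatterjee, Chinmay, Hanson and Sosoe \cite{CCHS}.

Section 2 contains the notation and results, and Section 3 the preliminary
estimates. For $d=2,3$ the continuity in $x$ is proved in Section 4 and the main
theorem in Section 5. The case $d\ge11$ is treated in Section 6.

\section{Results}

\textbf{Notation.} The following conventions apply throughout.

\begin{itemize}
\item The model is either critical nearest-neighbour bond percolation on $\Z^d$,
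or critical site percolation on the triangular lattice $\T$. We view $\T$ as
$\Z^2$ with the extra edges $\{x,x+(1,1)\}$, and the case $d=2$ includes both
planar models. The critical parameter is $p_c$.

\item $\|x\|=\max_i|x_i|$, $\Lambda_r(x)=\{y:\|y-x\|\le r\}$ and
$\partial\Lambda_r(x)=\{y:\|y-x\|=r\}$. The centre is omitted when it is $0$,
and radii which are not integers are rounded down.

\item $\cl(x)$ is the open cluster of $x$, and
$R(x)=\sup\{\|y\|:y\in\cl(x)\}$, so that $R=R(0)$. Note that $R(x)$ is measured
from the origin. On $\T$ the cluster of a closed site is empty, and then
$R(x)=-\infty$.

\item $P_Z(X\con Y)$ is the probability that an open path with all its vertices
in $Z$ joins $X$ to $Y$, and $W(r,n)=P(\Lambda_r\con\partial\Lambda_n)$.

\item $c$ and $C$ are positive constants which depend only on the model. Their
values may differ from one occurrence to the next.
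\end{itemize}

\begin{theorem}
\label{main} Let $d=2$, $d=3$ or $d\ge 11$. Then

(A) for all $n\ge1$,
\begin{equation*}
c\,\frac{\pi(n)}{n}\le P(R=n)\le C\,\frac{\pi(n)}{n};
\end{equation*}

(B) $P(R=m)\sim P(R=n)$ whenever $n\to\infty$ and $m/n\to1$;

(C) as $n\to\infty$,
\begin{equation*}
P(R=n)\sim\frac{5}{48}\,\frac{\pi(n)}{n}\ \text{ on }\T,\qquad
P(R=n)\sim\frac{2\theta}{n^{3}}\ \text{ if }d\ge11 .
\end{equation*}
\end{theorem}

\begin{corollary}
\label{cor} The relation (\ref{conj}) holds with $\rho=48/5$ on $\T$, and with
$\rho=1/2$ if $d\ge11$. On $\Z^2$ and $\Z^3$ it holds if and only if
$\pi(n)=n^{-1/\rho+o(1)}$, and $nP(R=n)/\pi(n)\to\alpha$ if and only if $\pi$ is
regularly varying with index $-\alpha$.
\end{corollary}

\begin{remark}
Our proof of (A) and (B) works in any dimension in which the conditions (H1) and
(H2) of the next section hold. They are expected to hold for $d<6$. We obtain no
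unconditional result for $4\le d\le10$, and we do not prove that the exponent
exists on $\Z^2$ or $\Z^3$. Local statements can be sensitive to the choice of
norm, and we consider only the supremum norm.
\end{remark}

\begin{remark}
The case $d=3$ relies on the recent preprints \cite{F} and \cite{GLZ}, the second
of which quotes an estimate from a companion paper. The case $d\ge11$ relies on
the preprints \cite{CCFK} and \cite{CCHS}. The statements we need are recorded
in Sections 3.1 and 6.
\end{remark}

\section{Preliminaries}

By the BKR inequality we mean that of van den Berg, Kesten and Reimer \cite{R}:
on a finite product of finite probability spaces, the probability that several
events occur with disjoint witnesses is at most the product of their
probabilities. The events need not be monotone.

Write $F_n(x)=P(R(x)=n)$, and let $M_i^{\pm}=\max\{\pm y_i:y\in\cl(0)\}$. All
clusters are finite in the cases we consider, so translation invariance gives
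\begin{equation}
F_n(x)=P\Big(\max_{1\le i\le d}\max(M_i^++x_i,\,M_i^--x_i)=n\Big). \label{shift}
\end{equation}
The main step in the proof of Theorem \ref{main} is the following result.

\begin{proposition}
\label{cont} Let $d=2$, $d=3$ or $d\ge11$. For every $\eps>0$ there is a
$\delta>0$ such that, for all large $n$,
\begin{equation*}
|F_n(x)-F_n(0)|\le\eps\,\pi(n)/n\quad\text{for all }x\in\Lambda_{\delta n}.
\end{equation*}
\end{proposition}

The event $\{R(x)=n\}$ becomes a connection event once we have explored the
clusters which leave $\Lambda_n$. Let $Z_n$ be the set of vertices of $\Lambda_n$
which are not in such a cluster (and, on $\T$, not adjacent to one). Given
$Z_n$, the configuration in $Z_n$ is ordinary critical percolation, and
\begin{equation}
\{R(x)=n\}=\{x\con Z_n\cap\partial\Lambda_n\text{ in }Z_n\}. \label{Zn}
\end{equation}

In low dimensions we will use the following two conditions. The second is a form
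of the quasi-multiplicativity assumption of \cite{BS}.

\begin{itemize}
\item[(H1)] There is a $\kappa>0$ such that $W(r,n)\le C(r/n)^{\kappa}$ and
$\pi(2n)\ge c\pi(n)$ for $1\le r\le n$.

\item[(H2)] There is an integer $m_0$ with the following property. Let $m\ge m_0$,
let $Z$ be a finite set containing $\{z:m/2\le\|z\|\le2m\}$, and let
$X\subset Z\cap\Lambda_{m/2}$ and $Y\subset Z\setminus\Lambda_{2m-1}$. Then
\begin{equation*}
P_Z(X\con Y)\ge c\,P_Z(X\con\partial\Lambda_m)\,P_Z(\partial\Lambda_m\con Y).
\end{equation*}
\end{itemize}

They are verified for $d=2,3$ in Section 3.1. Under (H1) we can fix
$b\in(0,1/4)$ such that
\begin{equation}
W(br,r/2)\le1/2\quad\text{for all large }r. \label{b}
\end{equation}
The next lemma says that prescribing an extreme coordinate of a cluster costs a
factor $1/n$. Its proof adapts the counting argument used for the half-plane
three-arm exponent; see \cite{N}.

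\begin{lemma}
\label{summit} Assume (H1). If $x\in\Lambda_{n/2}$ and the event $E$ depends
only on the configuration in $\Lambda_{n/2}$, then
\begin{equation}
P(E,\,R(x)=n)\le CP(E)/n. \label{s1}
\end{equation}
Also, for $j,j'\ge n/2$ and $1\le i\le d$,
\begin{equation}
P(M_i^+=j,\ M_i^-=j',\ R\le2n)\le C\pi(n)/n^2. \label{s2}
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $n$ is large. Given $i$ and a sign, order $\Z^d$ by the value
of $\pm z_i$, breaking ties lexicographically. Call $z$ an \emph{$r$-summit} for
this order if its cluster within $\Lambda_r(z)$ meets $\partial\Lambda_r(z)$ and
has $z$ as its greatest element.

Every $r$-summit in $\Lambda_{br}$ is connected to $\partial\Lambda_{r/2}$. Two
of them, for the same order, cannot be connected within $\Lambda_{r/2}$, since
each would then be greater than the other. By (\ref{b}) and BKR, there are $k$ or
more of them with probability at most $2^{-k}$. Their mean number is therefore at
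most $1$, and so
\begin{equation}
P(z\text{ is an }r\text{-summit})\le|\Lambda_{br}|^{-1}\le Cr^{-d}. \label{s0}
\end{equation}

If $R(x)=n$, then for one of the $2d$ orders the greatest element of $\cl(x)$
lies in $\partial\Lambda_n$, and it is an $(n/4)$-summit. The event that
$\partial\Lambda_n$ contains such a summit is independent of $E$, and by
(\ref{s0}) its probability is at most $C/n$. This gives (\ref{s1}).

On the event in (\ref{s2}) we have $0\con\partial\Lambda_{n/4}$, and there are
$(n/8)$-summits in both $\Lambda_{2n}\cap\{z_i=j\}$ and
$\Lambda_{2n}\cap\{z_i=-j'\}$. These three events are independent, and
(\ref{s2}) follows.
\end{proof}

\subsection{The conditions (H1) and (H2)}

\begin{lemma}
\label{H} Both conditions hold if $d=2$ or $d=3$.
\end{lemma}

\begin{proof}
In the plane (H1) is a standard consequence of the Russo--Seymour--Welsh theorem.
For (H2) one applies Harris' inequality to the two connections, an open circuit
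in each of $\{m/2\le\|z\|\le m\}$ and $\{m\le\|z\|\le2m\}$, and an open crossing
of the union of these annuli.

Let $d=3$. Theorem 1.1 of \cite{GLZ} gives (\ref{tail3}), the bound on $W$ in
(H1), and an integer $K_0$ such that
\begin{equation}
P_{\Lambda_{K_0\|x\|}}(0\con x)\ge c\,\pi(\|x\|)^2\quad\text{for all }x. \label{two3}
\end{equation}
So (H1) holds. The extension of quasi-multiplicativity to arbitrary sets is
sketched in \cite{GLZ}, and we derive the form we need using their ideas.

The tool is Feng's inequality (\cite[Theorem 2]{F}, in the form
\cite[(2.9)]{GLZ}). It states that for finite $Z$ and $X,A,T\subset Z$,
\begin{equation}
P_Z(X\con T)\ge\tfrac13\,P_Z(X\con A)\,\min_\gamma P_Z(\gamma\con T), \label{feng}
\end{equation}
where $\gamma$ runs over the deterministic paths in $Z$ from $X$ to $A$. (It is
stated for a single source in any finite graph with arbitrary edge parameters. To
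get (\ref{feng}), join a new vertex to $X$ by edges which are always open.)

Put $K_1=4K_0+2$ and $B=\Lambda_{K_1s}$. We first show that any two paths
$\gamma,\gamma'$ in $\Lambda_{2s}$ of diameter at least $s$ satisfy
\begin{equation}
P_B(\gamma\con\gamma')\ge c. \label{paths}
\end{equation}
Such a path contains vertices $w_0,\dots,w_s$ with $\|w_i-w_j\|\ge|i-j|$. Given
$T\subset B$, let $f_i=P_B(w_i\con T)$ and let $N$ count the $w_i$ which are
connected to $T$ in $B$. If $w_i$ and $w_j$ are both counted, then either they
are connected to $T$ disjointly, or there are edge-disjoint paths from some
vertex to $w_i$, $w_j$ and $T$. In the second case one of the first two paths has
endpoints at distance at least $|i-j|/2$. So the probability that both are
counted is at most
\begin{equation*}
f_if_j+(f_i+f_j)\,\pi(|i-j|/2).
\end{equation*}
Since $a<1$ in (\ref{tail3}), we have $\sum_{k\le s}\pi(k)\le Cs\pi(s)$. Hence
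$EN^2\le(EN)^2+Cs\pi(s)EN$, and
\begin{equation*}
P(N>0)\ge\frac{EN}{EN+Cs\pi(s)}.
\end{equation*}
Apply this to $\gamma$, with $T=\{w\}$ and $w\in\Lambda_{2s}$. By (\ref{two3}) we
have $EN\ge cs\pi(s)^2$, so $P_B(w\con\gamma)\ge c\pi(s)$. Now apply it to
$\gamma'$, with $T=\gamma$. Then $EN\ge cs\pi(s)$, and we get (\ref{paths}).

In the setting of (H2) take $s=\lfloor m/(2K_1)\rfloor$, so that
$\Lambda_{K_1s}(z)\subset Z$ for all $z\in\partial\Lambda_m$. Every path from $Y$
to $\Lambda_s(z)$ contains a path of diameter at least $s$ in $\Lambda_{2s}(z)$.
If $T\subset Z$ also contains such a path, then (\ref{feng}) and (\ref{paths})
give
\begin{equation}
P_Z(Y\con T)\ge c\,P_Z(Y\con\Lambda_s(z)). \label{chain}
\end{equation}
We use this first with $T=\Lambda_s(z')$, where $z'\in\partial\Lambda_m$ and
$\|z-z'\|\le s$. A bounded number of such steps links any two points of
$\partial\Lambda_m$, and a bounded number of these boxes covers
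$\partial\Lambda_m$. So the right side of (\ref{chain}) is at least
$cP_Z(Y\con\partial\Lambda_m)$ for every $z\in\partial\Lambda_m$.

Next take $T$ to be a path $\gamma$ in $Z$ from $X$ to a point
$z\in\partial\Lambda_m$. We find that
$P_Z(\gamma\con Y)\ge cP_Z(Y\con\partial\Lambda_m)$ for every such path. A final
application of (\ref{feng}), with $A=\partial\Lambda_m$ and $T=Y$, gives (H2).
\end{proof}

\emph{In Sections 4 and 5 we assume (H1) and (H2).}

\section{Proof of Proposition \ref{cont}}

Call a pair $(Z,A)$ \emph{$t$-admissible} if $Z$ is finite,
$\Lambda_t\subset Z$, $A\subset Z\setminus\Lambda_{t-1}$ and $P_Z(0\con A)>0$.

\begin{lemma}
\label{ratio} For every $\eps>0$ there is an integer $L=L(\eps)$ such that, for
all $r\ge1$, all $x\in\Lambda_r$ and all $Lr$-admissible pairs,
\begin{equation*}
|P_Z(x\con A)-P_Z(0\con A)|\le\eps\,P_Z(0\con A).
\end{equation*}
\end{lemma}

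\begin{proof}
Fix $x\in\Lambda_r$. Write $g(y)=P_Z(y\con A)$ and
\begin{equation*}
q(Z,A)=\frac{g(x)}{g(0)+g(x)}.
\end{equation*}
For $t\ge r$, let $\Delta(t)$ be the diameter of the set of values which $q$
takes on $t$-admissible pairs. This set contains $1/2$, because there are
$t$-admissible pairs which are invariant under the lattice symmetry
$z\mapsto x-z$. It therefore suffices to find $c_0>0$ such that, for all large
integers $K$ and all $t\ge\max(2r,m_0)$,
\begin{equation}
\Delta(4K^2t)\le(1-c_0)\Delta(t)+CK^{-\kappa}. \label{contr}
\end{equation}
Indeed, $j$ iterations give the bound $(1-c_0)^j+CK^{-\kappa}/c_0$, which is as
small as we please.

Put $t_1=Kt$ and $t_2=K^2t$, and let $(Z,A)$ be $4t_2$-admissible. Restrict the
configuration to $V=\{t<\|z\|<t_2\}$, and consider the clusters of $V$ which meet
$\partial\Lambda_{t_1}$. Let $U$ be the event that exactly one of these meets
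$\partial\Lambda_{t+1}\cup\partial\Lambda_{t_2-1}$, and that this cluster,
$\mathcal K$ say, meets both of these layers. For $y\in\{0,x\}$ write
$\tilde g(y)=P_Z(y\con A,\,U)$.

If $y\con A$ and $U$ fails, then $V$ contains a crossing between the two layers,
and a disjoint path from $\partial\Lambda_{t_1}$ to one of them. By independence,
BKR and (H1),
\begin{equation*}
g(y)-\tilde g(y)\le CK^{-\kappa}\,P(y\con\partial\Lambda_t)\,W(t+1,t_2-1)\,
P_Z(\partial\Lambda_{t_2}\con A).
\end{equation*}
On the other hand (H2), used with $m=t+1$ and then with $m=t_2$, gives
\begin{equation*}
g(y)\ge c\,P(y\con\partial\Lambda_{t+1})\,W(t+1,t_2)\,P_Z(\partial\Lambda_{t_2}\con A).
\end{equation*}
Extending a connection one step out of a box costs at most a factor $p_c$, so
\begin{equation}
(1-CK^{-\kappa})g(y)\le\tilde g(y)\le g(y). \label{tilde}
\end{equation}

On $U$, define $\sigma=(S,X,Y)$ as follows. For bond percolation, $S$ is the union
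of the clusters of $V$ which meet $\partial\Lambda_{t_1}$, while $X$ and $Y$ are
the sets of vertices of $\partial\Lambda_t$ and of $\partial\Lambda_{t_2}$ which
are joined to $\mathcal K$ by an open edge. On $\T$ we also include in $S$ the
whole of $\partial\Lambda_{t_1}$ and the neighbours in $V$ of these clusters, and
we define $X$ and $Y$ by adjacency to $\mathcal K$.

The event that $U$ occurs with a given value of $\sigma$ is independent of the
configuration off $S$. Write $P(\sigma)$ for its probability. On this event an
open path can enter or leave $S$ only by a step between $\mathcal K$ and
$X\cup Y$. Every path from $y$ to $A$ meets $\partial\Lambda_{t_1}\subset S$, and
by considering its first and last visits to $S$ we get
\begin{equation}
\tilde g(y)=\sum_\sigma P(\sigma)\,g_\sigma(y)\,P_{Z_\sigma}(Y\con A). \label{mix}
\end{equation}
Here $g_\sigma(y)=P_{\Lambda_{t_1}\setminus S}(y\con X)$ and
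$Z_\sigma=Z\setminus(S\cup\Lambda_{t_1})$. Only terms with $X\ne\emptyset$
contribute, and for these the pair $(\Lambda_{t_1}\setminus S,X)$ is
$t$-admissible.

By (H2) with $m=2t_2$ for the lower bound, and by independence and a one-step
extension for the upper bound, $P_{Z_\sigma}(Y\con A)$ lies between $c$ and
$1/p_c$ times
\begin{equation*}
P_{Z_\sigma}(Y\con\partial\Lambda_{2t_2})\,P_Z(\partial\Lambda_{2t_2}\con A).
\end{equation*}
The first factor does not depend on $(Z,A)$, and the second does not depend on
$\sigma$. By (\ref{mix}), $\tilde g(x)/(\tilde g(0)+\tilde g(x))$ is therefore an
average of the numbers $q(\Lambda_{t_1}\setminus S,X)$, with weights which
dominate $c_0$ times a probability distribution not depending on $(Z,A)$. The
constant $c_0$ does not depend on $K$ or $t$. Two such averages differ by at most
$(1-c_0)\Delta(t)$, and together with (\ref{tilde}) this proves (\ref{contr}).
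\end{proof}

\begin{proof}[Proof of Proposition \ref{cont} under (H1) and (H2)]
Taking $x=0$ and $E=\{0\con\partial\Lambda_{n/2}\}$ in (\ref{s1}) gives
\begin{equation}
F_n(0)\le C\pi(n)/n. \label{upper}
\end{equation}
Fix $\eta\in(0,1/4)$, put $r=\lfloor\eta n\rfloor$, and let
\begin{equation*}
G_n(x)=P(R(x)=n,\ \Lambda_r\subset Z_n).
\end{equation*}
If $\Lambda_r\subset Z_n$, then either the pair $(Z_n,Z_n\cap\partial\Lambda_n)$
is $r$-admissible, or no point of $\Lambda_r$ can be connected to
$\partial\Lambda_n$ in $Z_n$. Conditioning on $Z_n$, we deduce from (\ref{Zn}) and
Lemma \ref{ratio} that
\begin{equation}
|G_n(x)-G_n(0)|\le\eps\,G_n(0)\quad\text{for }\|x\|\le r/L(\eps). \label{G}
\end{equation}
If $R(x)=n$ and $\Lambda_r\not\subset Z_n$, then a cluster other than $\cl(x)$
joins $\Lambda_{r+1}$ to the complement of $\Lambda_n$. So the events
$\{x\con\partial\Lambda_{n/2}\}$ and $\{\Lambda_{r+1}\con\partial\Lambda_{n/2}\}$
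occur disjointly in $\Lambda_{n/2}$. By (\ref{s1}), BKR and (H1), for
$x\in\Lambda_r$ and large $n$,
\begin{equation*}
0\le F_n(x)-G_n(x)\le C\eta^{\kappa}\pi(n)/n.
\end{equation*}
Thus $|F_n(x)-F_n(0)|\le C(\eps+\eta^\kappa)\pi(n)/n$ when $\|x\|\le r/L(\eps)$.
Since $\eps$ and $\eta$ are arbitrary, the result follows.
\end{proof}

\section{Proof of Theorem \ref{main}}

From now on we write $h(n)=P(R=n)=F_n(0)$.

\subsection{Proof of (A)}

\begin{proof}
The upper bound is (\ref{upper}). For the lower bound we may take $n$ large,
since $h(n)$ is always positive. Define $r$ and $G_n$ as above with $\eta=b/2$,
and put $s=\lfloor r/(4L(1))\rfloor$, so that $s$ is of order $n$. Let $E$ be the
event that

\begin{itemize}
\item[(i)] $0\con\partial\Lambda_{n-2s}$, and no other cluster of
$\Lambda_{n-2s}$ joins $\Lambda_{2r}$ to $\partial\Lambda_{n-2s}$;

\item[(ii)] no open path joins $\partial\Lambda_{n-2s+1}$ to
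$\partial\Lambda_{n-s}$.
\end{itemize}

These two events are independent. By BKR and (\ref{b}), the first has probability
at least $\pi(n)/2$. For the second, cover $\partial\Lambda_{n-2s+1}$ by a bounded
number of boxes $\Lambda_{bs}(z)$ centred on it. It is enough that none of them
is connected to the corresponding $\partial\Lambda_{s/2}(z)$, and by (\ref{b}) and
Harris' inequality this has probability at least $c$. Hence $P(E)\ge c\pi(n)$.

On $E$ we have $n-2s\le R\le n-s$, and every cluster other than $\cl(0)$ which
meets $\Lambda_{2r}$ lies in $\Lambda_{n-2s}$. Choose $i$ and a sign with
$M_i^\pm=R$. Let $x$ be any point with $x_i=\pm(n-R)$ and $|x_j|\le s$ for
$j\ne i$. There are at least $s^{d-1}$ such points, all in $\Lambda_{2s}$. In the
configuration translated by $x$ we have $R(x)=n$, and no cluster which meets
$\Lambda_{r+1}$ leaves $\Lambda_n$, so $\Lambda_r\subset Z_n$. Using (\ref{G})
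with $\eps=1$, we conclude that
\begin{equation*}
s^{d-1}P(E)\le\sum_{x\in\Lambda_{2s}}G_n(x)\le2(4s+1)^dh(n).
\end{equation*}
This gives $h(n)\ge c\pi(n)/n$.
\end{proof}

\subsection{Proof of (B)}

In view of (A), it is enough to prove the following.

\begin{lemma}
\label{slow} For every $\eps>0$ there is a $\beta\in(0,1)$ such that, for all
large $n$ and $1\le k\le\beta n$,
\begin{align}
h(n+k)&\ge h(n)-\eps\,\pi(n)/n, \label{up}\\
h(n+k)&\le h(n)+\eps\,\pi(n)/n. \label{down}
\end{align}
\end{lemma}

\begin{proof}
By Proposition \ref{cont} there is a $\delta\in(0,1/8)$ such that, for large $n$
and $s=\lfloor\delta n\rfloor$,
\begin{equation*}
|F_m(x)-h(m)|\le\frac{\eps\pi(n)}{4n}\quad\text{for all }m\ge n,\ x\in\Lambda_s.
\end{equation*}
Let $\xi$ be independent of the configuration, with i.i.d.\ coordinates having
mass function $\phi(j)=(s-|j|)^+/s^2$. Then $\bar h(m)=EF_m(\xi)$ differs from
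$h(m)$ by at most $\eps\pi(n)/(4n)$. By (\ref{shift}),
\begin{equation*}
\bar h(m)=P(\max_iD_i=m),\qquad D_i=\max(M_i^++\xi_i,\,M_i^--\xi_i).
\end{equation*}
Given $\cl(0)$ the $D_i$ are independent. With $M_i=M_i^++M_i^-$, their mass
functions are
\begin{equation*}
u_i(m)=\phi(m-M_i^+)\one\{M_i\le2m\}+\phi(M_i^--m)\one\{M_i<2m\}.
\end{equation*}
If $\Phi_i$ denotes the corresponding distribution function, then
\begin{equation}
P(\max_iD_i=m\mid\cl(0))=\sum_iu_i(m)\prod_{j<i}\Phi_j(m-1)\prod_{j>i}\Phi_j(m).
\label{prod}
\end{equation}

We compare $m=n$ with $m=n+k$, where $1\le k\le s$. In both cases (\ref{prod})
vanishes unless $n/2\le R\le2n$, an event of probability at most $C\pi(n)$. Since
$u_j\le2/s$, each factor $\Phi_j$ changes by at most $2k/s$. Since $\phi$ has
Lipschitz constant $s^{-2}$,
\begin{equation*}
|u_i(n+k)-u_i(n)-e_i|\le2k/s^2,
\end{equation*}
where $e_i\in[0,2/s]$ comes from the change in the indicators. Moreover $e_i=0$
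unless $2n\le M_i\le2n+2k$ and $M_i^+,M_i^-\ge n/2$.

Because $e_i\ge0$, taking expectations gives
\begin{equation*}
\bar h(n+k)-\bar h(n)\ge-Ck\pi(n)/s^2 .
\end{equation*}
For the other direction, summing (\ref{s2}) over at most $Cnk$ pairs $(j,j')$
gives $E(e_i;R\le2n)\le Ck\pi(n)/(sn)$, and so
\begin{equation*}
\bar h(n+k)-\bar h(n)\le Ck\pi(n)/s^2 .
\end{equation*}
It remains to take $\beta$ to be a small multiple of $\delta^2\min(\eps,1)$.
\end{proof}

\subsection{Proof of (C) on the triangular lattice}

\begin{proof}
Suppose that $\pi$ is regularly varying with index $-\alpha$. Summing (\ref{up})
over $k\le\beta n$ gives
\begin{equation*}
\limsup_{n\to\infty}\frac{nh(n)}{\pi(n)}
\le\frac{1-(1+\beta)^{-\alpha}}{\beta}+\eps\le\alpha+\eps.
\end{equation*}
Also (\ref{up}) shows that $h(n)\ge h(m)-C\eps\pi(n)/n$ for
$n/(1+\beta)\le m<n$. Summing over these $m$ gives
\begin{equation*}
\liminf_{n\to\infty}\frac{nh(n)}{\pi(n)}
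\ge\frac{(1+\beta)^{\alpha}-1}{\beta/(1+\beta)}-C\eps\ge\alpha-C\eps.
\end{equation*}
So $nh(n)/\pi(n)\to\alpha$. On $\T$ this applies with $\alpha=5/48$, by
(\ref{tail2}).
\end{proof}

Conversely, if $nh(n)/\pi(n)\to\alpha$ then
$\pi(n+1)/\pi(n)=1-(\alpha+o(1))/n$, so $\pi$ is regularly varying with index
$-\alpha$. The remaining assertions of Corollary \ref{cor} are immediate from
Theorem \ref{main}.

\begin{remark}
\label{reuse} The proof of (\ref{up}) used only Proposition \ref{cont} and the
bound $\pi(2n)\ge c\pi(n)$, and (\ref{down}) was not needed in the last argument.
So whenever the conclusion of Proposition \ref{cont} holds and $\pi$ is regularly
varying with index $-\alpha<0$, we have $h(n)\sim\alpha\pi(n)/n$.
\end{remark}

\section{The high-dimensional case}

Now let $d\ge11$. Since (\ref{tailh}) is stated in \cite{CCFK} for Euclidean
balls, we first note why it holds for boxes. By Theorems 1.1 and 1.3 of
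\cite{CCFK}, for each $\eps>0$ the finite measures
$n^2P(R/n\in\cdot\,,\,|\cl(0)|>\eps n^4)$ converge weakly. By Theorem 1.2 there,
\begin{equation*}
\lim_{\eps\downarrow0}\limsup_{n\to\infty}P(|\cl(0)|\le\eps n^4\mid R>n)=0.
\end{equation*}
Choose $t>0$ which is not an atom of the limit measure for any rational $\eps$.
Together with the bounds of \cite{KN}, these facts show that $n^2P(R>tn)$ has a
positive finite limit, and (\ref{tailh}) follows by monotonicity.

By Remark \ref{reuse}, part (C) of Theorem \ref{main} will follow from
Proposition \ref{cont}, and here (C) implies (A) and (B). So only the proposition
remains to be proved.

Let $r$ be a large integer, $\lambda=r^{-2}$ and $p=p_c-\lambda$. Write $P^p$ for
percolation with parameter $p$, and put $\tau(x)=P(0\con x)$,
$\tau_p(x)=P^p(0\con x)$ and $\langle x\rangle=\max(\|x\|,1)$. We need the
following known estimates:
\begin{gather}
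\tau(x)\le C\langle x\rangle^{2-d},\qquad
\tau_p(x)\le C\langle x\rangle^{2-d}e^{-c\|x\|/r}, \label{I1}\\
P_{\Lambda_m}(0\con u)\le Cm^{1-d}\quad\text{for }u\in\partial\Lambda_m, \label{I2}\\
\sum_{u\in\partial\Lambda_m}P^p_{\Lambda_m}(0\con u)\le Ce^{-cm/r}. \label{I3}
\end{gather}
The first bound in (\ref{I1}) is from \cite{Ha,FH}, and the second is
\cite[Theorem 1.1]{HMS}. The bound (\ref{I2}) is from \cite{CH}. The bound
(\ref{I3}) follows by applying the half-space estimate \cite[Theorem 2.3]{HMS} to
each face of the box. From (\ref{I1}) we get
\begin{equation*}
\chi:=\sum_x\tau_p(x)\le Cr^2,\qquad(\tau*\tau)(x)\le C\langle x\rangle^{4-d}.
\end{equation*}
We also need \cite[Theorem 1.1]{CCHS}. This gives a probability measure $\nu$, the
law of the incipient infinite cluster, such that for every event $E$ which
depends on finitely many edges
\begin{equation}
\lim_{k\to\infty}\ \sup_{(Z,A)\ k\text{-admissible}}
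|P(E\mid0\con A\text{ in }Z)-\nu(E)|=0. \label{I4}
\end{equation}
(The statement there is for an arbitrary sequence of pairs, which gives the
uniformity.) Taking $A=\partial\Lambda_k$ shows that $\nu$ is invariant under the
lattice symmetries which fix the origin.

We will use the following observation repeatedly. \emph{If $R(x)=n$ and
$w\in\cl(x)$, then the event $\{R(w)=n\}$ is witnessed by any open path from $w$ to
$\partial\Lambda_n$, together with the closed edges on the boundary of $\cl(x)$.}
Closed edges are not needed to witness connections, so in the BKR inequality we
can handle one such event as if it were a connection. In particular $F_n$
satisfies an inequality of Simon--Lieb type, which gives the upper bound.

\begin{lemma}
\label{apriori} $F_n(x)\le Cn^{-3}$ for all $x\in\Lambda_{n/2}$.
\end{lemma}

\begin{proof}
Let $n$ be large and $n/8\le k\le n/4$. If $R(x)=n$, take a self-avoiding open
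path from $x$ to $\partial\Lambda_n$, and let $uv$ be its first step out of
$\Lambda_k(x)$. Then $\{x\con u\text{ in }\Lambda_k(x)\}$ and $\{R(v)=n\}$ occur
disjointly. By BKR and (\ref{I2}),
\begin{equation*}
F_n(x)\le Cn^{1-d}\sum_{v\in\partial\Lambda_{k+1}(x)}F_n(v).
\end{equation*}
Averaging over $k$ gives $F_n(x)\le Cn^{-d}\sum_{v\in\Lambda_{4n/5}}F_n(v)$. For
$v\in\Lambda_{4n/5}$, the event in (\ref{shift}) requires that $R\ge n/5$, and that
$v$ lies on one of $2d$ coordinate hyperplanes determined by $\cl(0)$. So the last
sum is at most $Cn^{d-1}\pi(n/5)\le Cn^{d-3}$.
\end{proof}

\begin{lemma}
\label{iic} As $n\to\infty$, uniformly in $v\in\Lambda_{n/2}$, the law of the
configuration seen from $v$, given $R(v)=n$, converges weakly to $\nu$. Also
$F_n(v')/F_n(v)\to1$, uniformly over neighbours $v,v'\in\Lambda_{n/2}$.
\end{lemma}

\begin{proof}
Fix $k$. If $R(v)=n$ and $\Lambda_k(v)\not\subset Z_n$, then a vertex of
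$\Lambda_k(v)$ is connected off $\cl(v)$ to the complement of $\Lambda_n$.
Conditioning on $\cl(v)$ gives
\begin{equation*}
P(\Lambda_k(v)\not\subset Z_n\mid R(v)=n)\le|\Lambda_k|\,\pi(n/2-k)\to0.
\end{equation*}
On the complementary event we condition on $Z_n$ and use (\ref{Zn}) and
(\ref{I4}). Letting $k\to\infty$ proves the first statement.

Let $O$ be the event that the edge $vv'$ is open. On $O$ we have $R(v)=R(v')$, so
\begin{equation*}
F_n(v)P(O\mid R(v)=n)=F_n(v')P(O\mid R(v')=n).
\end{equation*}
By the symmetry of $\nu$, the two conditional probabilities have the same limit,
and this limit is at least $1/(2d)$.
\end{proof}

To pass from neighbouring points to points at distance $\delta n$ we use the
following mean value property. Its proof uses the cutting of a pivotal edge and
the tree-graph bounds of Aizenman and Newman \cite{AN}.

\begin{lemma}
\label{mean} For every sufficiently small $\eps>0$ there are integers $L$ and $r_0$
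with the following property. For each $r\ge r_0$ there is a probability mass
function $\mu$, supported in $\Lambda_{Lr+1}$, such that
\begin{equation}
\mu(y)\le Cr^{-2}\langle y\rangle^{2-d}e^{-c\|y\|/r}, \label{mu}
\end{equation}
and, for all $n\ge16Lr$ and $x\in\Lambda_{n/8}$,
\begin{equation}
\Big|F_n(x)-\sum_y\mu(y)F_n(x+y)\Big|\le C\eps n^{-3}. \label{mv}
\end{equation}
The constants $c$ and $C$ do not depend on $\eps$.
\end{lemma}

\begin{proof}
Put $B=\Lambda_{Lr}(x)$. This box and its neighbours lie in $\Lambda_{n/4}$.
Independently, let each edge be blue with probability $p$, red with probability
$\lambda$, and closed otherwise. The open edges are the blue and the red ones.

For $u\in B$ and a neighbour $v$ of $u$, let $T$ be the open cluster of $v$ after
the edge $uv$ is deleted. Let $E_{uv}$ be the event that $uv$ is red, that
$\max_{y\in T}\|y\|=n$, and that a blue path in $B\setminus T$ joins $x$ to $u$. Let
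$N$ be the number of ordered pairs $(u,v)$ for which $E_{uv}$ occurs.

Write $\sigma_T(u)=P^p_{B\setminus T}(x\con u)$, which is zero if $x$ or $u$ is in
$T$. We condition on $T$, and note that $\sigma_{\cl(v)}(u)=0$ unless $uv$ is
closed, in which case $\cl(v)=T$. This gives
\begin{equation}
EN=\frac{\lambda}{1-p_c}\sum_{u,v}E\big[\sigma_{\cl(v)}(u);\,R(v)=n\big]. \label{EN}
\end{equation}

\emph{Step 1.} We show that
\begin{equation}
|EN-F_n(x)|\le C\big(e^{-cL}+r^2n^{-2}+r^{-2}\big)n^{-3}. \label{step1}
\end{equation}
On $E_{uv}$ the cluster $\cl(x)$ consists of $T$ and the cluster $T'$ of $x$ off
$T$, joined only by $uv$. If $T'$ does not meet $\partial\Lambda_n$, then $R(x)=n$
and every open path from $x$ to $\partial\Lambda_n$ uses the step $uv$. At most one
pair $(u,v)$ can be of this kind. Indeed, if there were two, the blue path to the
later one would bypass the earlier one, which is red.

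If $T'$ does meet $\partial\Lambda_n$, then off $T$ there is an open path to
$\partial\Lambda_n$ from some vertex $z$ of the blue path, edge-disjoint from it.
We condition on $T$, use BKR, and note that
$P(\max_{y\in T}\|y\|=n)\le F_n(v)/(1-p_c)$. By Lemma \ref{apriori},
\begin{align*}
EN-F_n(x)&\le C\lambda\sum_{u,v,z}F_n(v)\,\tau_p(z-x)\tau_p(u-z)\,\pi(n/2)\\
&\le C\lambda\chi^2n^{-5}\le Cr^2n^{-5}.
\end{align*}

For the other direction we bound $P(R(x)=n,N=0)$. Suppose this event occurs, and
let $S$ be the blue cluster of $x$ within $B$. Call an open edge $uv$ an
\emph{exit} if $u\in S$, $v\notin S$ and $v\con\partial\Lambda_n$ off $S$. There is
at least one exit. If some exit has $u\in\partial\Lambda_{Lr}(x)$, then a blue
connection from $x$ to $u$ in $B$ and the event $\{R(v)=n\}$ occur disjointly. By
(\ref{I3}) and Lemma \ref{apriori}, this has probability at most $Ce^{-cL}n^{-3}$.

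Otherwise every exit is red. Take an exit $uv$, and a self-avoiding open path
$\Gamma$ from $v$ to $\partial\Lambda_n$ off $S$. Since
$\Gamma\subset T\subset\cl(x)$ and $E_{uv}$ fails, $T$ must meet $S$. So there is a
self-avoiding open path which avoids the edge $uv$, meets $S$ only at its first
vertex $u'$, and meets $\Gamma$ only at its last vertex $w$. Its first edge $u'v'$
is a second exit. Also $S$ contains a vertex $z$ with edge-disjoint blue paths in
$S$ to $x$, $u$ and $u'$.

If $w\in\Lambda_{n/2}$, we use the part of $\Gamma$ after $w$ to witness
$\{R(w)=n\}$. The probability of this case is at most
\begin{multline*}
Cn^{-3}\lambda^2\sum_{z,u,v,u',v',w}\tau_p(z-x)\,\tau(u-z)\tau(w-v)\,
\tau(u'-z)\tau(w-v')\\
\le Cn^{-3}\lambda^2\chi\sum_y\langle y\rangle^{8-2d}\le Cr^{-2}n^{-3}.
\end{multline*}
If $w\notin\Lambda_{n/2}$, we use $\Gamma$ to witness $\{R(v)=n\}$, and the other
path to witness $\{v'\con\partial\Lambda_{n/2}\}$. The probability of this case is
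at most $C\lambda^2\chi^3\pi(n/4)n^{-3}\le Cr^2n^{-5}$. This proves (\ref{step1}).

\emph{Step 2.} We replace $\cl(v)$ in (\ref{EN}) by $\cl_\ell(v)$, the cluster of
$v$ within $\Lambda_\ell(v)$. By BKR,
\begin{equation}
0\le\sigma_{\cl_\ell(v)}(u)-\sigma_{\cl(v)}(u)
\le\sum_{z\in B}\one\{z\in\cl(v)\setminus\cl_\ell(v)\}\,\tau_p(z-x)\tau_p(u-z).
\label{loc}
\end{equation}
Let $\psi_\ell(y)$ be the sum over $w$ of the probability that some self-avoiding
open path from $0$ to $y$ passes through $w$ and leaves $\Lambda_\ell$. Each term
is at most $\tau(w)\tau(y-w)$, and tends to zero as $\ell\to\infty$. By dominated
convergence,
\begin{equation*}
\eta_\ell:=\sum_y\langle y\rangle^{2-d}\psi_\ell(y)\to0\quad\text{as }\ell\to\infty.
\end{equation*}

Suppose that $R(v)=n$ and that $z\in B$ lies in $\cl(v)\setminus\cl_\ell(v)$. Take a
self-avoiding open path from $v$ to $z$, which must leave $\Lambda_\ell(v)$. Let $w$
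be the first vertex at which an open path from $\partial\Lambda_n$ meets it. If
$w\in\Lambda_{n/2}$, then this path from $v$ to $z$ and the event $\{R(w)=n\}$ occur
disjointly. Otherwise $\{R(v)=n\}$ and $\{z\con\partial\Lambda_{n/2}\}$ occur
disjointly. Thus
\begin{equation*}
P(R(v)=n,\ z\in\cl(v)\setminus\cl_\ell(v))\le Cn^{-3}\big(\psi_\ell(z-v)+n^{-2}\big).
\end{equation*}
By (\ref{loc}) and the bound $\lambda\chi\le C$, the replacement changes the right
side of (\ref{EN}) by at most $C(\eta_\ell+r^2n^{-2})n^{-3}$.

\emph{Step 3.} Define
\begin{equation*}
Q(y)=\frac{\lambda}{1-p_c}\sum_{u}\int
P^p_{\Lambda_{Lr}\setminus(y+\cl_\ell(0))}(0\con u)\,d\nu,
\end{equation*}
where $u$ runs over the neighbours of $y$ in $\Lambda_{Lr}$, and $\cl_\ell(0)$ is
sampled from $\nu$. This function does not depend on $n$ or $x$. It is supported in
$\Lambda_{Lr+1}$, and by (\ref{I1}) it obeys the bound (\ref{mu}).

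For fixed $\ell$, Lemma \ref{iic} shows that the law of $\cl_\ell(v)-v$ given
$R(v)=n$ converges in total variation to its counterpart under $\nu$. Since
$\sigma_{\cl_\ell(v)}(u)\le\tau_p(u-x)$ and $r/n\le1/L$, Steps 1 and 2 give
\begin{equation}
\Big|F_n(x)-\sum_yQ(y)F_n(x+y)\Big|
\le C\big(e^{-cL}+L^{-2}+r^{-2}+\eta_\ell+o(1)\big)n^{-3}, \label{Q}
\end{equation}
where the $o(1)$ term depends only on $\ell$ and $n$, and tends to zero as
$n\to\infty$. Choose $L$, then $\ell$, and then $r_0$, so that the right side is at
most $\eps n^{-3}$ whenever $r\ge r_0$ and $n\ge16Lr$.

It remains to find the total mass $|Q|$ of $Q$. Fix $r$, put $x=0$, and sum
(\ref{Q}) over $n\ge m$. For fixed $y$ and large $m$, the sum $\sum_{n\ge m}F_n(y)$
lies between $\pi(m+\|y\|)$ and $\pi(m-\|y\|)$, so it is asymptotic to
$\theta m^{-2}$. Letting $m\to\infty$ gives $\theta\,\big|1-|Q|\big|\le\eps/2$. In
view of Lemma \ref{apriori}, $\mu=Q/|Q|$ has the required properties.
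\end{proof}

We have not shown that $\mu$ is smooth. The upper bound (\ref{mu}) is nevertheless
enough, when combined with Lemma \ref{iic}.

\medskip
\begin{proof}[Proof of Proposition \ref{cont} for $d\ge11$]
Take a small $\eps>0$, and let $L$ be as in Lemma \ref{mean}. Put
$j=\lceil\eps^{-2/3}\rceil$, $\delta=1/(32jL)$ and $r=\lfloor\delta n\rfloor$, with
$n$ large. Let $\zeta$ be the sum of $j$ independent variables with law $\mu$. Since
$r+j(Lr+1)\le n/8$, we can iterate (\ref{mv}) to get
\begin{equation}
|F_n(x)-EF_n(x+\zeta)|\le Cj\eps n^{-3}\quad\text{for }x\in\Lambda_r. \label{iter}
\end{equation}

We claim that there are constants $J$ and $c_1>0$, depending only on $d$, such that
any $J$ distinct points of $\Lambda_r$ include two, $x$ and $x'$, with
\begin{equation}
\sum_y\min\{\mu(y-x),\mu(y-x')\}\ge c_1. \label{overlap}
\end{equation}
By (\ref{mu}) there is a constant $K$ such that $\mu$ gives mass at least $1/2$ to
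$\{r/K\le\|y\|\le Kr\}$, and on this set $\mu\le Cr^{-d}$. So there is a set
$H\subset\Lambda_{Kr}$, with $|H|\ge cr^d$, on which $\mu\ge cr^{-d}$. The translates
of $H$ by our $J$ points all lie in $\Lambda_{(K+1)r}$. We can choose $J$ so that
$J|H|\ge2|\Lambda_{(K+1)r}|$. By inclusion--exclusion, two of the translates then
share at least $r^d/J^2$ points, which proves the claim.

For such a pair we use Mineka's coupling \cite{M}. Put $t=x'-x$ and
$\mu_*(y)=\frac12\min\{\mu(y),\mu(y+t)\}$, so that $\mu(y)\ge\mu_*(y)+\mu_*(y-t)$. By
(\ref{overlap}), each summand of $\zeta$ can be represented so that, with probability
at least $c_1$, it has the form $y+\omega t$, where $\omega$ is an independent fair
coin with values $0$ and $1$. The binomial law with parameters $k$ and $1/2$ is within
$C(k+1)^{-1/2}$ of its unit shift in total variation. Hence the laws of $\zeta$ and
$\zeta+t$ are within $Cj^{-1/2}$ of each other. By (\ref{iter}) and Lemma
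\ref{apriori},
\begin{equation}
|F_n(x)-F_n(x')|\le C(j\eps+j^{-1/2})n^{-3}\le C\eps^{1/3}n^{-3}=:\gamma_n. \label{close}
\end{equation}

By Lemmas \ref{apriori} and \ref{iic}, for large $n$ the values of $F_n$ at
neighbouring points of $\Lambda_r$ also differ by at most $\gamma_n$. Suppose that
$|F_n(x)-F_n(0)|>3J\gamma_n$ for some $x\in\Lambda_r$, and follow a lattice path in
$\Lambda_r$ from $0$ to $x$. For $0\le i<J$, let $x_i$ be its first point with
$|F_n(x_i)-F_n(0)|\ge3i\gamma_n$. This difference is then at most $(3i+1)\gamma_n$.
So any two of the $J$ values $F_n(x_i)$ differ by at least $2\gamma_n$, whereas some
pair must satisfy (\ref{close}). This contradiction shows that
\begin{equation*}
|F_n(x)-F_n(0)|\le CJ\eps^{1/3}n^{-3}\quad\text{for all }x\in\Lambda_{\delta n}.
\end{equation*}
Since $J$ does not depend on $\eps$, and $\pi(n)/n\sim\theta n^{-3}$, the proposition
follows. This also completes the proof of Theorem \ref{main}.
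\end{proof}

\end{document}
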